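\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Convex hulls of $V$-closed sets and the duration of balancing games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call $T\subset\RR^n$ $V$-closed if it contains at least one of $x+v$ and $x-v$ whenever $x\in T$ and $v\in V$. B\'ar\'any and Lim proved that $\cl\conv T$ contains a translate of the zonotope of $V$ at each extreme point, provided $V$ is finite and has no parallel vectors. We characterize the closed convex hulls of $V$-closed sets for every $V\subset\RR^n$, allowing parallel vectors, infinite $V$, and hulls without extreme points. The main step is an exact formula for the least diameter of a $V$-closed set on the line. We also show that the one-sided balancing game with steps in $\{-1,1\}^n$, stopped after $N$ rounds, has value of order $\min\{N,\sqrt{N\ln n},2^n\}$, and that it reaches its final value within $O(n^34^n)$ rounds. This gives the order of the second term in the optimal deterministic mistake bound for prediction with expert advice.
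\end{abstract}

\section{Introduction}

Two players, Pusher (he) and Chooser (she), move a point in $\RR^n$. Their balancing game $G(V,K)$ is specified by a set of steps $V\subset\RR^n$ and a convex set $K$. The point starts at $z_0$, which is the origin unless stated otherwise. When the point is at $z_t$, Pusher names some $v\in V$ and Chooser decides whether $z_{t+1}$ is $z_t+v$ or $z_t-v$. She wins if the point never leaves $K$. Games of this kind go back to Spencer~\cite{Spen}.

\begin{defn}
A set $T\subset\RR^n$ is \emph{$V$-closed} if $T\subset(T+v)\cup(T-v)$ for every $v\in V$.
\end{defn}

For finite $V$, Chooser can win from $z_0$ exactly when $z_0$ lies in a $V$-closed subset of $K$ \cite[Theorems 1 and 2]{Bar79}. The basic example of a $V$-closed set is the set $P(V)$ of subset sums of $V$, whose convex hull is the zonotope $Z(V)$. Extending a lemma of B\'ar\'any~\cite{Bar79} on bounded sets, B\'ar\'any and Lim proved the following.

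\begin{thm}[\cite{BL}]\label{th:BL}
Let $n\ge2$, let $V\subset\RR^n$ be finite with no two vectors parallel, and let $T$ be closed and $V$-closed. Then each extreme point of $C=\cl\conv T$ belongs to a translate of $P(V)$ lying in $C$.
\end{thm}

This says nothing when $C$ contains a line, because then there are no extreme points. One can project along the line, but that may create parallel vectors, and for parallel vectors the conclusion is false. For instance $\{0,1,\dots,2k-1\}$ is $\{1,\dots,k\}$-closed, and for large $k$ it is much shorter than the zonotope. So a general theorem has to begin with dimension one.

For a finite nonempty $B\subset(0,\infty)$ let $\gcd B$ be the largest $g$ with $B\subset g\ZZ$, and let $\gcd B=0$ if there is no such $g$. For a finite $A\subset(0,\infty)$ define
\[
L(A)=\min\sum_i\,(2\max B_i-\gcd B_i),
\]
where the minimum is over all partitions of $A$ into nonempty blocks $B_i$. Thus $L(\emptyset)=0$, $L(\{a\})=a$, $L(\{a,b\})=a+b$ for $a\ne b$, and $L(\{2,3,5\})=9$.

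\begin{thm}\label{th:line}
For every finite $A\subset(0,\infty)$, the least diameter of a nonempty $A$-closed subset of $\RR$ is $L(A)$.
\end{thm}

Let $U\subset\RR^n$ be finite. On each line spanned by a nonzero vector of $U$ take the segment of length $L(A)$ centered at the origin, where $A$ is the set of lengths of the nonzero vectors of $U$ on that line. Let $Z^*(U)$ be the Minkowski sum of these segments. If $U$ has no parallel vectors, then $Z^*(U)$ is a translate of $Z(U)$.

A compact convex set $Z$ is a \emph{summand} of $C$ if $C=D+Z$ for a closed convex set $D$. The \emph{lineality space} of $C$ is the largest subspace $S$ with $C+S=C$. We write $\pi_C$ for the orthogonal projection onto $S^\perp$. Here is the main result.

\begin{thm}\label{th:main}
Let $V\subset\RR^n$ be arbitrary and let $C\subset\RR^n$ be nonempty, closed and convex. Then $C=\cl\conv T$ for some $V$-closed set $T$ if and only if $Z^*(\pi_CU)$ is a summand of $C$ for every finite $U\subset V$. When $V$ is finite, it is enough to take $U=V$.
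\end{thm}

To recover Theorem~\ref{th:BL}, note that there $\pi_C$ is the identity. So every point $x\in C$ lies in a translate of $Z(V)$ inside $C$, and if $x$ is extreme then it is a vertex of that translate. One cannot replace $C$ by $T$ here. For $V=\{e_1,e_2,e_1+e_2\}\subset\RR^2$, the $18$ nonzero points within two steps of the origin form a $V$-closed set that contains no translate of $P(V)$.

Theorem~\ref{th:main} gives the convex hull of Chooser's winning positions.

\begin{cor}\label{cor:win}
Let $V$ be finite and let $K$ be nonempty, closed and convex. The convex hull of the set of points from which Chooser wins $G(V,K)$ is the union of the translates of $Z^*(\pi_KV)$ that lie in $K$.
\end{cor}

\medskip
In \cite{BL}, Theorem~\ref{th:BL} is applied to the game with steps in $\{-1,1\}^n$, $n\ge2$, and with $K_M=\{x\in\RR^n:\max_ix_i\le M\}$. It is shown there that the least $M$ for which Chooser wins is
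\[
M(n)=\lceil M^*\rceil,\qquad\text{where}\quad M^*=2^{n-2}-\frac12\binom{n-1}{\lfloor n/2\rfloor}.
\]
That argument does not say how long Pusher has to play. The inequality behind Theorem~\ref{th:main} has a finite-time version, which we use to study this question. Let $M(n,N)$ be the least $M$ for which Chooser can keep $z_0,\dots,z_N$ in $K_M$.

\begin{thm}\label{th:game}
The following hold for all $n\ge2$ and $N\ge1$, with absolute constants.
\begin{enumerate}
\item $M(n,N)=M(n)$ whenever $N\ge C_0n^34^n$.
\item $M(n,N)=\Theta\big(\min\{N,\sqrt{N\ln n},2^n\}\big)$.
\end{enumerate}
\end{thm}

So Pusher reaches a value of order $2^n$ after order $4^n/\ln n$ rounds, and no sooner. The time he needs to reach exactly $M(n)$ is determined here only up to a factor polynomial in $n$.

The upper bound of order $\sqrt{N\ln n}$ is due to Spencer~\cite{Spen}. When Pusher may use all of $[-1,1]^n$, Spencer proved lower bounds of order $\sqrt N$ in \cite{Spen} and of order $\sqrt{n\ln n}$ for $N=n$ in \cite{Spen86}. Wengiel~\cite{Wen} recently used a finite-time form of the bound in \cite{Bar79} for vectors with a fixed number of nonzero entries.

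\medskip
Theorem~\ref{th:game} has an application to prediction with expert advice. In each round $n$ experts predict a bit, then a learner predicts it, and then the bit is revealed. Some expert is promised to err at most $k$ times. Let $\mathrm{Mis}(n,k)$ be the least number of mistakes that a deterministic learner can guarantee. The classical bounds are
\[
2k+\lfloor\log_2n\rfloor\le\mathrm{Mis}(n,k)\le2k+O(\ln n+\sqrt{k\ln n}),
\]
and the value is known up to an additive constant when $k$ is small enough in terms of $n$; see \cite{LW,CFHW}. For randomized learners the answer is $k+\Theta(\ln n+\sqrt{k\ln n})$, see \cite{FHMM}.

\begin{thm}\label{th:exp}
For all $n\ge2$ and $k\ge0$ we have $\mathrm{Mis}(n,k)=2k+\Theta\big(\min\{\ln n+\sqrt{k\ln n},\,2^n\}\big)$.
\end{thm}

\section{$V$-closed sets on the line}\label{sec:line}

The upper bound in Theorem~\ref{th:line} is a direct construction. Let $B$ have maximum $m$ and gcd $g$. If $g>0$ then $\{0,g,\dots,2m-g\}$ is $B$-closed, and in any case $[0,2m]$ is $B$-closed. The sum of a $B$-closed set and a $B'$-closed set is $(B\cup B')$-closed. Summing over an optimal partition gives a compact $A$-closed set of diameter $L(A)$.

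\medskip
For the lower bound we work first with integers, and we use only the moves in which Chooser has no choice. Let $I$ be a compact interval with integer endpoints. A nonempty set $T\subset I\cap\ZZ$ is \emph{$A$-stable in $I$} if for all $x\in T$ and $c\in A$
\[
x-c\notin I\ \Longrightarrow\ x+c\in T,\qquad\qquad x+c\notin I\ \Longrightarrow\ x-c\in T.
\]

\begin{lem}\label{l:stable}
Let $A$ be a finite set of positive integers. If $T$ is $A$-stable in an interval of length at most $L(A)$, then $\diam T=L(A)$. In particular $T$ contains both ends of the interval.
\end{lem}

{\bf Proof.} The lemma is trivial for $A=\emptyset$. Assume that it holds for sets with fewer than $k$ elements.

We set up notation for any $A$ with $1\le|A|\le k$. Let $d=\min A$ and $A'=A\setminus\{d\}$. Fix an optimal partition $B_1,\dots,B_r$ of $A'$, with maxima $m_1>\dots>m_r$ and gcds $g_1,\dots,g_r$. Any subfamily of these blocks is an optimal partition of its union. For $1\le i\le r+1$ put
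\[
D_i=\sum_{j\ge i}(2m_j-g_j),\qquad \Sigma_i=\sum_{j<i}\{0,g_j,\dots,2m_j-g_j\},\qquad \Sigma=\Sigma_{r+1}.
\]
Then $D_1=L(A')$. The set $\Sigma_i$ is symmetric in $[0,D_1-D_i]$, contains $B_1\cup\dots\cup B_{i-1}$, and is $(B_1\cup\dots\cup B_{i-1})$-closed.

Let $u\ge0$ be an integer with $\lambda:=D_1+u\le L(A)$. Merging $B_i,\dots,B_r,\{d\}$ into one block shows that $L(A)<D_1-D_i+2m_i$. Hence
\[
t_i:=2m_i-D_i-u=g_i-D_{i+1}-u>0\qquad(1\le i\le r).
\]
In particular $g_j>D_{j+1}$ for all $j$, and so
\begin{equation}\label{eq:gaps}
\text{consecutive points of $\Sigma_i$ differ by $t_j+D_i+u$ for some $j<i$.}
\end{equation}

\begin{claim}\label{cl:copy}
Let $T$ be $A'$-stable in $[0,\lambda]$ and let $X=T\cap[0,u]$.
\begin{enumerate}
\item[(a)] If $0\le x\le D_i+u$ and $T$ meets $x+\Sigma_i$, then $x$ and $x+D_1-D_i$ are in $T$.
\item[(b)] $X\ne\emptyset$, $T\cap[D_1,\lambda]=X+D_1$, and $T$ is $A'$-stable in $\conv T$.
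\end{enumerate}
\end{claim}

{\bf Proof.} (a) Let $E=\{p\in\Sigma_i:x+p\in T\}$ and $c\in B_1\cup\dots\cup B_{i-1}$. If $p\in E$ and $p<c$, then $x+p<c$ by (\ref{eq:gaps}), so $p+c\in E$. The other end is symmetric. Thus $E$ is $(B_1\cup\dots\cup B_{i-1})$-stable in $[0,D_1-D_i]$, and by induction it contains both ends.

(b) By (a) with $i=r+1$ we have $T\cap[p,p+u]\subset p+X$ for every $p\in\Sigma$, with equality for $p=D_1$. If $X$ were empty, $T$ would miss $[c,c+u]$ for all $c\in A'$. It would then be $A'$-stable in $[u+1,\lambda]$, which has length $D_1-1$, contrary to the induction hypothesis. Hence $\conv T=[\min X,D_1+\max X]$. Passing to this interval adds no new requirement, since $T$ misses $[c,c+\min X)$ and $(D_1-c+\max X,\lambda-c]$ for all $c\in A'$.\qed

\medskip
Call a pair $(A,T)$ with $1\le|A|\le k$ \emph{bad} if $\diam T<L(A)$ and, for some $u$ as above, $T$ is $A'$-stable in $[0,\lambda]$ and every $x\in T$ satisfies
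\begin{equation}\label{eq:dmoves}
x\le u\ \Longrightarrow\ x+d\in T,\qquad\qquad x\ge D_1\ \Longrightarrow\ x-d\in T.
\end{equation}

A counterexample to the lemma with $|A|=k$ and interval $[0,\lambda]$ is a bad pair. Indeed, $u=\lambda-D_1$ is nonnegative by induction, and $u\le d$ because $L(A)\le D_1+d$. If $u<d$, then (\ref{eq:dmoves}) follows from $A$-stability. If $u=d$, then $\lambda=L(A)$, and stability and Claim~\ref{cl:copy}(b) give
\[
0\in T\Rightarrow d\in T\Rightarrow\lambda\in T\Rightarrow D_1\in T\Rightarrow0\in T.
\]
As $\diam T<\lambda$, none of these points is in $T$, and (\ref{eq:dmoves}) again follows from $A$-stability.

So it suffices to show that there is no bad pair. Take one with $|T|$ minimal. By Claim~\ref{cl:copy}(b) we may shrink the interval and translate so that $0,\lambda\in T$. Then $u\in T$, and $c,\lambda-c\in T$ for every $c\in A$. Also $r\ge1$, because $u+d\in T$.

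\begin{claim}\label{cl:between}
The points $m_i-t_i$ and $m_i$ are in $T$ for $1\le i\le r$. If $i\ge2$, then $T$ has a point strictly between them.
\end{claim}

{\bf Proof.} Let $\lambda_i=D_i+u=2m_i-t_i$ and $T_i=T\cap[0,\lambda_i]$. By Claim~\ref{cl:copy}(a), the top part $T\cap[\lambda-\lambda_i,\lambda]$ equals $T_i+\lambda-\lambda_i$. It contains $\lambda-m_i$, so $m_i-t_i=\lambda_i-m_i\in T$.

Suppose $i\ge2$ and no point of $T$ lies strictly between $\lambda_i-m_i$ and $m_i$. Let $A_i=B_i\cup\dots\cup B_r\cup\{d\}$. We show that $(A_i,T_i)$ is bad, with the same $u$, which contradicts minimality. First, $\lambda<L(A)\le D_1-D_i+L(A_i)$ gives $\lambda_i<L(A_i)$. Next, each upward move $x\mapsto x+c$ required of $T_i$ has $c\le m_i$ and $x<m_i$; for $c=d$ we use $u<g_i\le m_i$. Hence $x\le\lambda_i-m_i$, and the point $x+c\in T$ lies in $T_i$. The downward moves are checked in the same way in the top part of $T$.\qed

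\medskip
If $T\subset t_1\ZZ$, then $\gcd A\ge t_1$ and $L(A)\le2m_1-t_1=\lambda$, which is false. So let $t$ be the least positive element of $T-T$ that is not divisible by $t_1$. It is not a sum of two or more positive elements of $T-T$. In particular any two points of $T$ at distance $t$ are consecutive in $T$. By Claim~\ref{cl:between}, $t$ differs from every $t_i$.

If $p<p'$ are in $\Sigma$, then by (\ref{eq:gaps}) the number $p'-p-u$ is a sum of one or more of the $t_i$ and some copies of $u$. All these summands lie in $T-T$. Therefore
\begin{equation}\label{eq:not}
p'-p-u\ne t\qquad\text{for all $p<p'$ in $\Sigma$.}
\end{equation}

Consider $E=\{p\in\Sigma:p\in T,\ p-t\in T\}$, and let $p\in E$, $c\in A'$. If $p<c$, then $p+c\in E$. If $p>D_1-c$, then $p>\lambda-c$ by (\ref{eq:gaps}). Since $\lambda-c\in T$ we get $p-t\ge\lambda-c$, and (\ref{eq:not}) excludes equality. So $p-c\in E$. Thus $E$, if nonempty, is $A'$-stable in $[0,D_1]$ and contains $0$ by induction. This is absurd, so $E$ is empty. In particular $c-t\notin T$ for every $c\in A'$. The same argument for the reflected set $\lambda-T$, at the point $D_1\in\Sigma$, gives $u+t\notin T$.

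Finally let $T'=\{x\in T:x+t\in T\}$, a nonempty proper subset of $T$. For $x\in T'$ the points $x$ and $x+t$ are consecutive in $T$. By the previous paragraph, $x<c$ implies $x+t<c$ for $c\in A'$, and $x\le u$ implies $x+t\le u$. So every upward move required of $x$ is also required of $x+t$. For downward moves this is automatic. Hence $(A,T')$ is bad, a contradiction. This proves Lemma~\ref{l:stable}.\qed

\bigskip
{\bf Proof} of Theorem~\ref{th:line}. A finite nonempty $A$-closed set of integers is $A$-stable in its convex hull. So Lemma~\ref{l:stable} gives the lower bound for rational $A$, after scaling and intersecting with a coset of $\ZZ$.

Now let $A$ be real, and let $T$ be nonempty, bounded and $A$-closed. For $\eps>0$ the set $\cl T+[0,\eps]$ is $A$-closed and is a finite union of closed intervals. Whether such a union, with endpoints $x_j$, is $A$-closed depends only on the order, including ties, of the numbers $x_j$ and $x_j\pm c$, $c\in A$. This order is described by linear equations and strict linear inequalities with integer coefficients, and the rational solutions of such a system are dense among the real ones. So there are rational sets $\tilde A$ arbitrarily close to $A$ with $L(\tilde A)\le\diam T+2\eps$.

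If $\tilde B\to B$ and $\gcd\tilde B\to g>0$, then $B\subset g\ZZ$. Hence gcd is upper semicontinuous, $L$ is lower semicontinuous, and $L(A)\le\diam T+2\eps$.\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We pass from faces to summands by a support function argument. This step is a form, for zonotopes, of the Shephard--Weil--Schneider criterion \cite[Section 3.2]{Schn}, which Grzybowski and Urba\'nski~\cite{GU} extended to unbounded sets.

\medskip
{\bf Necessity.} A $V$-closed set is $U$-closed for every $U\subset V$, so we may assume that $V=U$ is finite. Let $S$ be the lineality space of $C$ and $\pi=\pi_C$. The set $\pi C=C\cap S^\perp$ contains no line, it is the closed convex hull of the $\pi V$-closed set $\pi T$, and $C=\pi C+S$. So we may assume that $C$ contains no line. We may also assume that $T$ is closed, since $\cl T$ is $V$-closed.

Let $h$ be the support function of $C$, and let $\Omega$ be the interior of the set where $h$ is finite. As $C$ contains no line, $\Omega$ is nonempty. For $a\in\Omega$ the cap $\{x\in C:a\cdot x\ge h(a)-1\}$ is bounded. So $T_a=\{x\in T:a\cdot x=h(a)\}$ is nonempty and compact.

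Write $Z^*(V)=\sum_j[-w_j/2,w_j/2]$, where no two $w_j$ are parallel. Suppose $a\in\Omega$ and $a\cdot w_j=0$. Then $T_a$ is closed with respect to the vectors of $V$ parallel to $w_j$, and so is its intersection with any line in this direction. By Theorem~\ref{th:line}, $T_a$ has two points whose difference is $\beta w_j$ with $\beta\ge1$. Evaluating $a+y$ at one of them and $a-y$ at the other gives
\begin{equation}\label{eq:kink}
h(a+y)+h(a-y)-2h(a)\ge|w_j\cdot y|\qquad\text{for all }y.
\end{equation}

Put $f(a)=h(a)-\frac12\sum_j|w_j\cdot a|$. Take a segment in $\Omega$ that lies in none of the hyperplanes $w_j^\perp$ and has no point in two of them. Between crossings, $f$ is convex along the segment. At a crossing, (\ref{eq:kink}) shows that the slope of $h$ jumps by at least as much as the slope of the subtracted term. So $f$ is convex on the whole segment. Such segments are dense and $f$ is continuous on $\Omega$, so $f$ is convex on $\Omega$.

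At a boundary point of $\Omega$, the value of $h$, and hence of $f$, is the limit along any segment coming from $\Omega$ \cite[Theorem 7.5]{Rock}. So $f$ is convex on $\RR^n$. It is also proper, lower semicontinuous and positively homogeneous. Hence it is the support function of a closed convex set $D$ \cite[Theorem 13.2]{Rock}, and $C=D+Z^*(V)$.

\medskip
{\bf Sufficiency.} Let $U\subset V$ be finite and $C=D+Z^*(\pi U)$. Adding up the sets constructed at the start of Section~\ref{sec:line}, one on each line, gives a $\pi U$-closed set $T^*$ with $\conv T^*=Z^*(\pi U)$. Then $D+S+T^*$ is $U$-closed and its convex hull is $C$. This settles the case of finite $V$.

In general let $T_U$ be the union of all $U$-closed subsets of $C$, and let $T=\bigcap_UT_U$, the intersection being over finite $U\subset V$. Then $T$ is $V$-closed: if $x\in T$, $x+v\notin T_U$ and $x-v\notin T_{U'}$, then $T_{U\cup U'\cup\{v\}}$ contains $x$ but neither of $x\pm v$, which is impossible.

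Each $T_U$ is preserved by adding the recession cone of $C$, and $\conv T_U=C$. Hence $T_U$ contains the extreme points of $C\cap S^\perp$. So $T$ contains the sum of this set of extreme points and the recession cone. The convex hull of that sum is $C$ \cite[Theorem 18.5]{Rock}.\qed

\bigskip
{\bf Proof} of Corollary~\ref{cor:win}. The winning positions form the largest $V$-closed subset $W$ of $K$. Let $S$ be the lineality space of $K$, so that $W+S=W$. If $W\ne\emptyset$, then $\cl\conv W$ has lineality space $S$, and by Theorem~\ref{th:main} it is a union of translates of $Z^*(\pi_KV)$. Conversely, if $x+Z^*(\pi_KV)\subset K$, then $x+S+T^*\subset W$ with $T^*$ as above. So $x+Z^*(\pi_KV)\subset\conv W$.\qed

\section{The special balancing game in $N$ rounds}\label{sec:game}

This section proves Theorem~\ref{th:game}. Let $V=\{v\in\{-1,1\}^n:v_1=1\}$ and $m=|V|=2^{n-1}$. We write $|q|_1$ for the $\ell_1$ norm and $|q|$ for the Euclidean norm.

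\subsection{Chooser's strategy}

Clearly $M(n,N)\le N$, and $M(n,N)\le M(n)\le2^{n-2}$ by \cite{BL}. As in \cite{Spen}, Chooser can always pick a sign that multiplies $\sum_ie^{\beta x_i}$, where $x$ is the current position, by at most $\cosh\beta\le e^{\beta^2/2}$. With $\beta=\sqrt{2\ln n/N}$ this gives $M(n,N)\le\sqrt{2N\ln n}$.

\subsection{Pusher's strategy: the exact value}

Put $M=M(n,N)$, a positive integer, and fix a strategy of Chooser that achieves it. For $0\le t\le N$ let $h_t(q)$ be the maximum of $q\cdot z$ over all positions $z$ that can occur at times $0,\dots,t$ under this strategy. Then $0=h_0\le h_1\le\dots\le h_N$, and $h_t(q)\le M|q|_1$ for $q\ge0$. The next lemma is the finite-time version of (\ref{eq:kink}).

\begin{lem}\label{l:step}
For $t<N$, $v\in\{-1,1\}^n$ and $q,y\in\RR^n$,
\[
h_{t+1}(q+y)+h_{t+1}(q-y)-2h_t(q)\ge|v\cdot y|-|v\cdot q|.
\]
\end{lem}

{\bf Proof.} Let $z$ attain $h_t(q)$, and let $z+\eps v$ be Chooser's reply to $v$ there. We may assume $\eps v\cdot y\ge0$. Add the inequalities $h_{t+1}(q+y)\ge(q+y)\cdot(z+\eps v)$ and $h_{t+1}(q-y)\ge(q-y)\cdot z$.\qed

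\medskip
{\bf Proof} of Theorem~\ref{th:game}(1). Suppose $M<M(n)$, so that $M\le M^*-\frac12$. For $q\ge0$ define
\[
f_t(q)=h_t(q)-\frac12\sum_{v\in V}|v\cdot q|+\Big(\frac m2-M\Big)|q|_1.
\]
Then $f_t(q)\le m|q|_1/2$. The all-ones vector $\one$ satisfies $\sum_{v\in V}|v\cdot\one|=n\binom{n-1}{\lfloor n/2\rfloor}$, so $f_0(\one)=n(M^*-M)\ge1$.

Let $\delta=2^\nu$ with $\nu\in\ZZ$, and let $q\in\delta\ZZ^n$ have positive coordinates. Suppose the coordinates other than $q_j$ are odd multiples of distinct powers of two. Then their signed sums are distinct, so at most one $v\in V$ is orthogonal to $q$. For every other $v$ the term $|v\cdot q|$ is affine between $q-\delta e_j$ and $q+\delta e_j$. Lemma~\ref{l:step}, or convexity if there is no orthogonal $v$, gives
\[
2f_t(q)\le f_{t+1}(q+\delta e_j)+f_{t+1}(q-\delta e_j).
\]
If $q_j>\sum_{i\ne j}q_i$, then we also have $f_t(q)\le f_{t+1}(q-\delta e_j)$. Indeed, this step lowers $h_t$ by at most $\delta M$ and lowers $\sum_v|v\cdot q|$ by exactly $\delta m$.

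We say that $q_j$ \emph{walks with step $\delta$} if it decreases by $\delta$ when it exceeds the sum of the other coordinates, and otherwise changes by $\pm\delta$ with equal probabilities. Start from $q_j=1+2^{j-3n}$, $1\le j\le n$, where $f_0(q)\ge7/8$. Run the following process, which stays put once it has finished.
\begin{enumerate}
\item[(i)] For $\nu=-3n,\dots,-n-3$ in increasing order, and for $j=n,\dots,1$, let $q_j$ walk with step $2^\nu$ until it is an odd multiple of $2^{\nu+j+1}$.
\item[(ii)] For $\nu=-n-2,\dots,-2n$ in decreasing order, and for $j=1,\dots,n$, let $q_j$ walk with step $2^\nu$ until it equals $2^{\nu+j-1}$.
\end{enumerate}
At the start of each pass, $q_j$ is an odd multiple of $2^{\nu+j}$ for every $j$. The order of the walks keeps the powers of two in the resting coordinates distinct. In (i) each coordinate moves by less than $\sum_{\nu\le-n-3}3\cdot2^{\nu+n}=3/4$. So $q$ stays positive, and the values of $f_t$ along the process form a submartingale. We always have $|q|_1\le4n$, and at the end $|q|_1<2^{-n}$.

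Consider a walk that is $a$ steps above a stopping point and cannot get more than $b$ steps above it. Its expected duration is at most $2ab$, because at height $x$ the quantity $x(2b-x)$ drops in expectation by at least $1$. For the $n$ walks with $\nu=-n-2$ we have $b=O(n2^n)$, and initially $a=O(2^n)$. For the other $O(n^2)$ walks we have $b=O(2^n)$. So from every state of the process the expected remaining time is $O(n^24^n)$.

Apply Markov's inequality to $3n$ consecutive blocks of time. For $C_0$ large, the process is unfinished after $N$ steps with probability at most $8^{-n}$. Therefore
\[
\frac78\le\EE f_N(q)\le\frac m2\big(2^{-n}+4n\,8^{-n}\big)\le\frac38,
\]
a contradiction.\qed

\subsection{Pusher's strategy: an arbitrary number of rounds}

Let $Q=\{q\ge0:|q|_1\le4\}$.

\begin{lem}\label{l:convex}
There is $c>0$ such that the following holds for all large $n$ and all $0<\eta\le1/6$. Let $h:\RR^n\to\RR$ be a maximum of finitely many affine functions, invariant under permuting the coordinates, with $0\le h\le H$ on $Q$. Suppose that
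\begin{equation}\label{eq:star}
h(q+y)+h(q-y)-2h(q)\ge|v\cdot y|-|v\cdot q|-\eta
\end{equation}
for all $q\in Q$, $y\in\RR^n$ and $v\in\{-1,1\}^n$. Then $H\ge c\min\{\eta^{-1}\ln n,\,2^n\}$.
\end{lem}

{\bf Proof} of Theorem~\ref{th:game}(2). Only the lower bound remains, and since $M\ge1$ we may assume that $n$ is large. Put $\eta=10M/N$. If $\eta>1/6$, then $M>N/60$ and we are done.

Otherwise let $h(q)$ be the maximum of $h_t(\sigma q)-\eta t/2$ over $0\le t\le N$ and all coordinate permutations $\sigma$. On $Q$ we have $0\le h\le4M$. The terms with $t=N$ are negative there, so the maximum is attained with $t<N$, and Lemma~\ref{l:step} gives (\ref{eq:star}). By Lemma~\ref{l:convex}, $4M\ge c\min\{N\ln n/(10M),2^n\}$, which is the required bound.\qed

\bigskip
{\bf Proof} of Lemma~\ref{l:convex}. Let $r=\lfloor n/2\rfloor$ and $a=(0,\dots,0,2^{-1},\dots,2^{-r})$. As the last $r$ signs of $v$ vary, $v\cdot a$ runs once through the odd multiples of $2^{-r}$ in $(-1,1)$. Let $u_k=(e_2+\dots+e_{k+1})/k$. The plan is to gain order $1/\eta$ each time $u_{2k}$ is replaced by $u_k$.

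\medskip
{\bf Case 1.} $\eta\ge2^{-r}$. Let $2k+1\le n-r$, and put $q(x)=a+u_{2k}+x(u_k-u_{2k})$ for $|x|\le1$. The function $g(x)=h(q(x))$ is even and convex. Let $v$ be $1$ on the support of $u_k$ and $-1$ on the rest of the support of $u_{2k}$. Then $v\cdot q(x)=x+v\cdot a$, and for any given $x$ the last $r$ signs can be chosen so that $|v\cdot q(x)|\le\eta$. By (\ref{eq:star}), the second differences of $g$ with step $3\eta$ are at least $\eta$. Hence
\[
h(a+u_k)-h(a+u_{2k})=g(1)-g(0)\ge\frac\eta2\Big\lfloor\frac1{3\eta}\Big\rfloor^2\ge\frac1{72\eta}.
\]
Summing over the powers of two $k$ gives the result.

\medskip
{\bf Case 2.} $\eta=2^{-n}\ln n$. Now a given $q$ may have no $v$ with $|v\cdot q|\le\eta$. We let the first coordinate of $q$ move freely, and we add a small random vector that keeps the hyperplanes $v^\perp$ from crowding together.

Put $\lambda=1/6000$ and $b=\lambda/\eta$, so that $\lambda m=\frac12b\ln n$. We may assume $H\le\lambda m/20$, as otherwise we are done. Let $\gamma=2^{1-r}$, and let $\xi$ be uniformly distributed in $[\frac1n,\frac1n+\gamma)^{n-r}\times\{0\}^r$. Define
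\[
\chi(s)=\frac{\lambda m}4\Big(s-\frac12\Big)^2,\qquad G(k)=\max_{0\le s\le1}\big(h(a+\xi+se_1+u_k)-\chi(s)\big).
\]
Then $0\le G(k)\le H$.

\begin{claim}\label{cl:stage}
If $n^{1/8}\le k\le n^{1/4}$, then $G(k)\ge G(2k)+b/100$ with probability at least $1-e^{-k}$.
\end{claim}

The claim is proved below. By the union bound, some $\xi$ works for all powers of two in this range. So $H\ge(\frac18\log_2n-1)b/100$, which is of order $2^n$.

\medskip
{\bf Case 3.} $\eta<2^{-r}$ is arbitrary. Let $n'\le n$ be the largest integer with $2^{-n'}\ln n'\ge\eta$; then $n'\ge r$. Restrict $h$ to $\RR^{n'}$ and increase $\eta$ to $2^{-n'}\ln n'$. Case 2 shows that $H$ is at least of order $2^{n'}$. Either $n'=n$ or $2^{n'+1}>\eta^{-1}\ln(n'+1)$, and the lemma follows.\qed

\bigskip
{\bf Proof} of Claim~\ref{cl:stage}. For $(s,x)\in[0,1]\times[-1,1]^k$ let
\[
q=q(s,x)=a+\xi+se_1+u_{2k}+\frac1{2k}\sum_{i=1}^kx_i(e_{2i}-e_{2i+1})\in Q.
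\]
Define $w(v)\in\{0,\pm1\}^k$ by $w(v)_i=(v_{2i}-v_{2i+1})/2$. For $v\in V$ we have $v\cdot q=v\cdot q(0,0)+s+w(v)\cdot x/k$.

If $x$ is a vertex of the cube, then by symmetry $h(q)=h(p+\zeta)$, where $p=a+\xi+se_1+u_k$ and $\zeta=\sigma\xi-\xi$ for a permutation $\sigma$ of the coordinates $2,\dots,2k+1$. As $p+\zeta/(n\gamma)\in Q$, convexity gives $h(p+\zeta)\le h(p)+n\gamma H$. Using convexity in $x$, we get for all $(s,x)$
\begin{equation}\label{eq:up}
h(q)-\chi(s)\le G(k)+o(b).
\end{equation}

\smallskip
{\bf Step 1: a test function.} Let $V'=\{v\in V:|w(v)|^2\ge k/3\}$. By Hoeffding's inequality $|V\setminus V'|\le me^{-k/18}$. Let $\phi$ be the $C^2$ function with $\phi''(\tau)=\max\{0,1-|\tau|/\eta\}$ and $\phi(\tau)=\eta|\tau|/2$ for $|\tau|\ge\eta$. Put
\[
\Psi(s,x)=\frac{b|x|^2}{2k}+b\sum_{v\in V'}\phi(v\cdot q)-\frac{\lambda m}4\Big(s+\frac34\Big).
\]
Since $|q-a-se_1|=O(k^{-1/2})$, the average of $|v\cdot q|$ over $V$ is $(1+s^2)/2+O(k^{-1/2})$. Also $b\phi(\tau)=\lambda|\tau|/2+O(\eta)$ and $mk^{-1/2}=o(b)$. Hence, uniformly,
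\[
\Psi(s,x)=\chi(s)+\frac{b|x|^2}{2k}+o(b).
\]

Let $\Lambda$ be the box of all $\ell=(\ell_0,\dots,\ell_k)$ with $|\ell_0|\le b/1000$ and $|\ell_i|\le b/(1000k)$ for $i\ge1$. For $\ell\in\Lambda$, let $(s,x)$ maximize
\begin{equation}\label{eq:obj}
h(q(s,x))-\Psi(s,x)+\ell\cdot(s,x)
\end{equation}
over $[0,1]\times[-1,1]^k$. Comparison with the points where $x=0$ gives
\begin{equation}\label{eq:low}
h(q)-\chi(s)\ge G(2k)+\frac{b|x|^2}{2k}-\frac b{200}.
\end{equation}
So $\chi(s)\le H+b/200<\lambda m/16$, which means that $0<s<1$.

In Steps 2 and 3 we fix a $\xi$ with $G(k)<G(2k)+b/100$. By (\ref{eq:up}) and (\ref{eq:low}), every maximizer, for every $\ell\in\Lambda$, then has $|x|^2<k/24$.

\smallskip
{\bf Step 2: where the maximizers can lie.} Let $W=W(s,x)=\{v\in V:|v\cdot q|\le4\eta\}$. Call $(s,x)$ \emph{crowded} if $\sum_{v\in W}(w(v)\cdot y)^2>100k$ for some unit vector $y\in\RR^k$. Call it \emph{flat} if $|v\cdot q|\ge\eta$ for all $v\in V'$. We show that every maximizer is crowded or flat.

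Suppose a maximizer is neither, and take $v\in V'$ with $|v\cdot q|<\eta$. There are $j\ge k/6$ indices $i$ with $w(v)_i\ne0$ and $|x_i|\le1/2$. Put $y_i=3\eta k\,w(v)_i/j$ for these indices and $y_i=0$ for the others. Then $x\pm y\in[-1,1]^k$ and $|y|^2\le54\eta^2k$. Moreover $|w(v')\cdot y|/k\le3\eta$ for every $v'\in V$, with equality for $v'=v$.

By (\ref{eq:star}), the second difference of $h(q(s,x))$ with step $(0,y)$ is at least $\eta$. The terms of $\Psi$ with $v'\notin W$ are affine on the segment in question. So the second difference of $\Psi$ is at most
\[
\frac{b|y|^2}k+\frac b{k^2}\sum_{v'\in W}(w(v')\cdot y)^2\le101\cdot54\,b\eta^2<\eta.
\]
This contradicts maximality.

\smallskip
{\bf Step 3: a volume estimate.} We argue as in the proof of the Alexandrov--Bakelman--Pucci estimate \cite[Section 9.1]{GT}. Write $\bar v$ for the vector of the first $n-r$ coordinates of $v$. Since $8\eta<\gamma$, the map $v\mapsto\bar v$ is injective on $W$; call its image $\bar W$. If $(s,x)$ is crowded, let $Y(s,x)=\sum_J2^{|J|}$, summed over the linearly independent sets $J\subset\bar W$ with $|J|\le k+1$. Otherwise let $Y(s,x)=0$.

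Let $F$ be the product of $(0,1)$ and a relatively open face of $[-1,1]^k$, and let $E\subset\{1,\dots,k\}$ be the set of free coordinates of that face. Put $\omega_v=(1,w(v)_E/\sqrt k)$. This is a linear function of $\bar v$, and $|\omega_v|^2\le2$. The Hessian of $\Psi$ along $F$ is positive semidefinite, and it is singular at flat points. At crowded points, rescaling the $x$ coordinates and using the Cauchy--Binet formula and Hadamard's inequality gives
\[
\det\nabla_F^2\Psi\le b^{|E|+1}k^{-|E|}\det\Big(I+\sum_{v\in W}\omega_v\omega_v^{\mathsf T}\Big)\le b^{|E|+1}k^{-|E|}\,Y.
\]

The function $h(q(s,x))$ is a maximum of finitely many affine functions. Split $F$ into finitely many Borel pieces, on each of which it equals one of them, say $\alpha$. A maximizer of (\ref{eq:obj}) in this piece also maximizes $\alpha-\Psi+\ell\cdot(s,x)$. Hence $(\ell_0,\ell_E)=\nabla_F\Psi-\nabla_F\alpha$ at that point.

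Apply the area formula to $\nabla_F\Psi$ on the crowded and flat points of each piece. It shows that the $\ell$ with a maximizer in $F$ occupy a proportion at most $500^{|E|+1}\int_FY$ of $\Lambda$. Every $\ell$ has a maximizer in some $F$, so
\[
\sum_F500^{|E|+1}\int_FY\ge1.
\]
This holds for every $\xi$ for which the inequality of the claim fails. Now $\sum_F500^{|E|+1}\mathrm{vol}(F)=500\cdot1002^k\le e^{7k}$. By Markov's inequality it remains to prove that $\EE_\xi Y(s,x)\le e^{-8k}$ for each fixed $(s,x)$.

\smallskip
{\bf Step 4: crowded points are rare.} If $\bar v\in\bar W$, then $\bar v\cdot\bar\xi$ modulo $\gamma$ lies in an arc of length $8\eta$ determined by $\bar v$, $s$ and $x$. For linearly independent integer vectors $\bar v$, these residues are independent and uniform. So a given independent set of size $j$ lies in $\bar W$ with probability at most $(8\eta/\gamma)^j$. There are $2^{n-r-1}$ possible vectors $\bar v$, and $2^{n-r-1}\cdot8\eta/\gamma=2\ln n$.

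Suppose $(s,x)$ is crowded. Extend each $J$ counted by $Y$ to an independent set $J'\subset\bar W$ that is maximal subject to $|J'|\le k+1$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $|J'|=k+1$.
\item[(b)] The span of $J'$ contains a further $\pm1$ vector with first coordinate $1$.
\item[(c)] $\sum_{\bar v\in J'}(w(v)\cdot y)^2>100k$ for some unit vector $y$.
\end{enumerate}
Indeed, if (a) and (b) fail, then $J'=\bar W$. Let $\beta$ be the maximum over $j\le k$ of the probability that $j$ uniformly random vectors $\bar v$ are linearly independent and satisfy (b) or (c). Since $\sum_{J\subset J'}2^{|J|}=3^{|J'|}$, we obtain
\begin{equation}\label{eq:EY}
\EE_\xi Y\le\frac{(6\ln n)^{k+1}}{(k+1)!}+\beta\sum_{j\le k}\frac{(6\ln n)^j}{j!}\le e^{-9k}+n^6\beta.
\end{equation}

For (b) we use a crude form of an estimate of Odlyzko~\cite{Odl}. The coefficients $\alpha_i$ of the further vector solve a nonsingular $j\times j$ system with all entries $\pm1$. So there are at most $2^{k^2+k}$ possible coefficient vectors, and each has at least two nonzero entries. For each of them, a random sum $\sum\pm\alpha_i$ lies in $\{-1,1\}$ with probability at most $3/4$. So (b) contributes at most $2^{k^2+k}(3/4)^{n-r-1}\le e^{-10k}$ to $\beta$.

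For (c), fix a $\frac12$-net of the unit sphere with at most $5^k$ points. If (c) holds, the sum exceeds $25k$ for some $y$ in the net. For fixed $y$, the variable $w(v)\cdot y$ is a weighted sum of random signs with variance $1/2$, so $\EE\exp((w(v)\cdot y)^2/2)\le\sqrt2$. Hence (c) contributes at most $5^k2^{k/2}e^{-25k/2}\le e^{-10k}$.

Thus $\beta\le2e^{-10k}$, and (\ref{eq:EY}) gives $\EE_\xi Y\le e^{-8k}$ for large $n$.\qed

\section{A consequence for prediction, proof of Theorem~\ref{th:exp}}

Write the bits as $\pm1$, so that the advice in each round is a vector $v\in\{-1,1\}^n$.

\medskip
For the upper bound the learner consults a strategy of Chooser. If it answers $v$ with the sign $\eps$, the learner predicts $-\eps$, and the move is carried out only if this prediction is wrong. After $t$ mistakes, the coordinate of the best expert is at least $t-2k$. Hence $\mathrm{Mis}(n,k)\le2k+M(n)$, and $\mathrm{Mis}(n,k)<N$ whenever $N>2k+\sqrt{2N\ln n}$. These two facts give the upper bound.

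\medskip
For the lower bound the adversary always reveals the opposite of the learner's prediction. Suppose that after $t$ rounds two experts have made $k_1\le k$ and $k_2\le k$ mistakes. He can let them disagree for $2k+1-k_1-k_2$ further rounds, and one of them still ends with at most $k$ mistakes. The learner then errs
\begin{equation}\label{eq:two}
2k+1+(t-k_1-k_2)
\end{equation}
times. By repeatedly halving the set of faultless experts, he keeps two of them for $\lfloor\log_2n\rfloor-1$ rounds. This gives the known bound $2k+\lfloor\log_2n\rfloor$, which suffices when $n\le3$ or $k\le\ln n$.

In the remaining cases, let the last two experts predict $1$ and $-1$ throughout. Let the other $n-2$ follow an optimal strategy of Pusher for $k$ rounds, with the revealed bit as Chooser's sign. At some time $t\le k$ one of these experts has $t-2k_1\ge M(n-2,k)$, and one of the two constant experts has $k_2\le t/2$. By (\ref{eq:two}),
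\[
\mathrm{Mis}(n,k)\ge2k+1+\tfrac12M(n-2,k),
\]
and Theorem~\ref{th:game}(2) completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{Bar79} I. B\'ar\'any, On a class of balancing games, \emph{J. Combin. Theory Ser. A} 26 (1979), 115--126.

\bibitem{BL} I. B\'ar\'any and J. Lim, Balancing games on unbounded sets, arXiv:2512.03273.

\bibitem{CFHW} N. Cesa-Bianchi, Y. Freund, D. P. Helmbold and M. K. Warmuth, On-line prediction and conversion strategies, \emph{Machine Learning} 25 (1996), 71--110.

\bibitem{FHMM} Y. Filmus, S. Hanneke, I. Mehalel and S. Moran, Optimal prediction using expert advice and randomized Littlestone dimension, arXiv:2302.13849.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GU} J. Grzybowski and R. Urba\'nski, Minimal pairs of convex sets which share a recession cone, arXiv:2012.06536.

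\bibitem{LW} N. Littlestone and M. K. Warmuth, The weighted majority algorithm, \emph{Inform. and Comput.} 108 (1994), 212--261.

\bibitem{Odl} A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, \emph{J. Combin. Theory Ser. A} 47 (1988), 124--133.

\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Schn} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Spen} J. Spencer, Balancing games, \emph{J. Combin. Theory Ser. B} 23 (1977), 68--74.

\bibitem{Spen86} J. Spencer, Balancing vectors in the max norm, \emph{Combinatorica} 6 (1986), 55--65.

\bibitem{Wen} N. Wengiel, Online discrepancy of sparse random vectors over long horizons, arXiv:2610.34410.

\end{thebibliography}

\end{document}
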